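\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\im}{\sqrt{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb P}
\newcommand{\mO}{\mathcal O}
\newcommand{\w}{\omega}
\newcommand{\HSC}{\operatorname{HSC}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
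\newcommand{\calE}{\mathcal E}

\title[Positive curvature on blow-ups of toric manifolds]
{Positive Holomorphic Sectional Curvature on Blow-ups of Toric Manifolds:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q15; Secondary 14J26, 14M25, 53C55}
\keywords{Holomorphic sectional curvature, Hodge metrics, blow-ups, toric
manifolds, rational surfaces}

\begin{document}

\begin{abstract}
In 2026, Zhang showed that K\"ahler metrics of positive holomorphic sectional
curvature exist on all iterated point blow-ups of projective toric manifolds,
and so on all rational surfaces.

We give a short and elementary proof of this theorem. The toric case comes from
the Taylor expansion of a potential along a line. The general case follows by
induction on the number of blow-ups: the bad positions for the first centre
form a closed torus-invariant set without fixed points, and such a set is empty.
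\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a K\"ahler form $\w=\im\sum g_{\alpha\bar\beta}\,dw^\alpha\wedge d\bar w^\beta$
with curvature tensor $R$, the holomorphic sectional curvature in the direction
of a $(1,0)$-vector $v\ne0$ is
\[
  \HSC(v)=\frac{R(v,\bar v,v,\bar v)}{g(v,\bar v)^2}.
\]
We write $\HSC>0$ when it is positive for all $v\neq0$.

Hitchin \cite{Hitchin} discovered that $\HSC>0$ forces a compact K\"ahler
surface to be rational, and that such metrics exist on the Hirzebruch surfaces.
In higher dimensions the condition implies rational connectedness, by
Heier--Wong \cite{HW} and Yang \cite{Yang}. On the side of existence, Yau
\cite[Problem 67]{Yau} asked whether the class of projective manifolds with
$\HSC>0$ is closed under blowing up. Hitchin's examples were extended to
projectivized bundles by Alvarez--Heier--Zheng \cite{AHZ}. Blow-ups proved
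harder: Magn\'usson \cite{Magnusson} computed that the most natural metrics on
the blow-up of a point have negatively curved directions. Yau's question for
surfaces was settled by Zhang \cite{Zhang}, whose theorem is the subject of
this paper.

\subsection{Main results}

By a \emph{Hodge metric} we mean a K\"ahler form which is the curvature form of
a Hermitian holomorphic line bundle. We give a new proof of the main theorem
of \cite{Zhang}.

\begin{theorem}[Zhang]\label{thm:main}
Let $Y$ be a projective toric manifold, and let
$X=Y_k\to\cdots\to Y_1\to Y_0=Y$, $k\ge0$, where each $Y_{i+1}$ is the blow-up
of $Y_i$ at an arbitrary point. Then $X$ carries a K\"ahler metric, in fact a
Hodge metric, with $\HSC>0$.
\end{theorem}

The dimension is arbitrary, and infinitely near centres are allowed. A smooth
rational surface is an iterated point blow-up of $\CP^2$ or of a Hirzebruch
surface, and these are toric. As in \cite{Zhang}, Theorem~\ref{thm:main} and
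Hitchin's theorem therefore give the following.

\begin{corollary}[Hitchin, Zhang]
The compact complex surfaces which carry a K\"ahler metric with $\HSC>0$ are
exactly the rational ones.
\end{corollary}

\subsection{The strategy}

We keep Zhang's plan, which is to treat toric manifolds first and then to use
the openness of $\HSC>0$ in families. Each of the two steps is replaced by a
shorter argument. The textbook facts on toric manifolds that we need are listed
in Section~\ref{sec:prelim}; no result of \cite{Zhang} is used.

\begin{enumerate}
\item \emph{The toric case} (Section~\ref{sec:toric}). Zhang realizes $Y$ as a
K\"ahler reduction, using theorems of Delzant and Abreu, and computes the
curvature from the formulas of Gauss and O'Neill. We define a potential in
homogeneous coordinates as the minimum of a convex function, and expand it to
fourth order along a line. The quadratic term shows that it defines a metric,
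and the quartic term shows that $\HSC>0$. No symplectic geometry is needed.

\item \emph{Blow-ups} (Section~\ref{sec:blowups}). Zhang degenerates $X$ to a
toric manifold by moving all $k$ centres at once. This requires lifting the
torus action to the space of ordered clusters, finding its fixed points there,
and choosing a one-parameter subgroup which is generic for all toric blow-ups
of length at most $k$. The Kodaira--Spencer stability theorem then produces the
metric. We construct no degeneration of $X$. Our main observation is that the
stronger property
\[
  \text{``\emph{every} $k$-fold point blow-up has a Hodge metric with $\HSC>0$''}
\]
is still open in families, because the centres range over compact sets. In an
induction on $k$ it is then enough to move the first centre, inside $Y$ itself,
by a dilation of $\C^n$. Since we work with Hodge metrics, a partition of unity
takes the place of the Kodaira--Spencer theorem.
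\end{enumerate}

Several ingredients are borrowed. Up to normalization, the metric of
Section~\ref{sec:toric} is the canonical toric metric \cite{Guillemin} used by
Zhang. The convex function is that of Kempf--Ness \cite{KN}, and the resulting
potential is a form of the Biquard--Gauduchon formula; see
\cite[Proposition 3]{CDG}. That such quotient metrics have $\HSC\ge0$ follows
from Kobayashi \cite{Kobayashi}. The line $z+tu$ and the quantities $Q$ and $B$
below already occur in \cite[Section 3]{Zhang}. Testing $\HSC$ on discs is
classical (cf.\ \cite{Wu}), and blowing up the relative diagonal is the basic
step of Kleiman's iteration \cite{Kleiman}, which Zhang also uses. Our last
step is modelled on the usual applications of Borel's fixed point theorem.

\subsection{Further discussions}

The longer route of \cite{Zhang} gives two by-products that we neither need nor
recover: an exact curvature formula for linear K\"ahler quotients by arbitrary
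compact groups, recently applied to flag manifolds by Lee \cite{Lee}, and a
toric degeneration of $X$ over $\C$. Both proofs rely on the torus action on
$Y$, so neither answers Yau's question for a general manifold with $\HSC>0$.

\section{Preliminaries on toric manifolds}\label{sec:prelim}

Manifolds are connected, and ``open'' and ``closed'' refer to the Euclidean
topology. A \emph{projective toric manifold} is a projective manifold $Y$ of
dimension $n\geq1$ with an effective algebraic action of $T=(\C^*)^n$ that has
a dense orbit. The blow-up of $Y$ at a fixed point is again one, because the
action lifts and the dense orbit is untouched.

Let $D_1,\dots,D_d$ be the $T$-invariant prime divisors of $Y$, and let
$a_1,\dots,a_d$ be their classes in $\Pic(Y)\simeq\Z^r$, where $r=d-n$. Fix an
ample class $c\in\Z^r$. For a fixed point $p$, put $I_p=\{j: p\notin D_j\}$.
For $\lambda\in(\C^*)^r$ and $a\in\Z^r$, let $\lambda^a$ be the monomial in
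$\lambda$ with exponent $a$.

\begin{statement}\label{st:toric}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $Y$ is covered by $T$-invariant charts isomorphic to $\C^n$, on each
of which $T$ acts as the group of all invertible diagonal matrices.
\item[(b)] For each fixed point $p$, the classes $a_j$ with $j\in I_p$ form a
basis of $\Z^r$, and $c=\sum_{j\in I_p}c_ja_j$ with all $c_j>0$.
\item[(c)] Let $G=(\C^*)^r$ act by
$\lambda\cdot z=(\lambda^{a_1}z_1,\dots,\lambda^{a_d}z_d)$ on
\[
  U=\bigcup_{p}\,\{z\in\C^d: z_j\ne0\text{ for all }j\in I_p\}.
\]
Then $Y\simeq U/G$, and the projection $q:U\to Y$ is a holomorphic principal
$G$-bundle.
\end{enumerate}
\end{statement}

Part (a) is the description of $Y$ by a smooth complete fan
\cite[Section 3.1]{CLS}. Part (b) is the presentation of the class group
together with the toric ampleness criterion
\cite[Theorem 4.1.3, Lemma 6.1.13 and Theorem 6.1.14]{CLS}. Part (c) is the
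smooth case of the construction of homogeneous coordinates
\cite[Theorem 2.1]{Cox}, \cite[Section 5.1]{CLS}.

Since $D_j\cdot c^{n-1}>0$ for every $j$, we also have
\begin{equation}\label{eq:nonzero}
  \sum_{j=1}^d|u_j|^2a_j\neq0\ \text{ in }\R^r
  \qquad\text{for all }u\in\C^d\setminus\{0\}.
\end{equation}

\section{Positive holomorphic sectional curvature on toric manifolds}
\label{sec:toric}

This section treats the case $k=0$ of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:toric}
Every projective toric manifold $Y$ carries a Hodge metric with $\HSC>0$.
\end{theorem}

For $z\in U$ and $\xi\in\R^r$, set
\[
  F(z,\xi)=\sum_{j=1}^d|z_j|^2e^{\langle a_j,\xi\rangle}-\langle c,\xi\rangle,
  \qquad
  \Phi(z)=\min_{\xi\in\R^r}F(z,\xi).
\]
To see that the minimum exists, choose $p$ with $z_j\ne0$ for all $j\in I_p$.
By Statement~\ref{st:toric}(b), the functions $x_j=\langle a_j,\xi\rangle$,
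$j\in I_p$, are linear coordinates on $\R^r$, and $F(z,\cdot)$ is the sum of
$\sum_{j\in I_p}(|z_j|^2e^{x_j}-c_jx_j)$ and a nonnegative convex function.
Thus $F(z,\cdot)$ has positive definite Hessian and tends to $+\infty$ at
infinity. It has a unique critical point $\xi(z)$, where the minimum is
attained. By the implicit function theorem, $\xi(z)$ and $\Phi(z)$ are smooth
on $U$.

For $\lambda\in G$ and $\ell=(\log|\lambda_1|^2,\dots,\log|\lambda_r|^2)$ we
have $F(\lambda\cdot z,\xi)=F(z,\xi+\ell)+\langle c,\ell\rangle$, whence
\begin{equation}\label{eq:equivariance}
  \xi(\lambda\cdot z)=\xi(z)-\ell,
  \qquad
  \Phi(\lambda\cdot z)=\Phi(z)+\log|\lambda^c|^2 .
\end{equation}
So $|\zeta|^2e^{-\Phi(z)}$ is a Hermitian metric on the line bundle
$(U\times\C)/G$ over $Y$, where
$\lambda\cdot(z,\zeta)=(\lambda\cdot z,\lambda^c\zeta)$. Its curvature form
$\w$ satisfies
\begin{equation}\label{eq:omega}
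  q^*\w=\im\,\partial\bar\partial\Phi .
\end{equation}

\begin{example}
For $Y=\CP^n$ and $a_1=\dots=a_{n+1}=c=1$, one finds $\Phi(z)=1+\log|z|^2$, and
$\w$ is the Fubini--Study form.
\end{example}

The next lemma generalizes the expansion
$\log(1+|t|^2)=|t|^2-\frac12|t|^4+\cdots$.

\begin{lemma}\label{lem:expansion}
Let $z\in U$ and $u\in\C^d\setminus\{0\}$ satisfy $\xi(z)=0$ and
$\sum_j u_j\bar z_j\,a_j=0$. Then there is $\kappa>0$ such that, as $t\to0$ in
$\C$,
\begin{equation}\label{eq:expansion}
  \Phi(z+tu)=|z+tu|^2-\frac\kappa2\,|t|^4+O(|t|^5).
\end{equation}
\end{lemma}

\begin{proof}
The condition $\xi(z)=0$ means that $\sum_j|z_j|^2a_j=c$. With the condition on
$u$, it gives
\[
  \nabla_\xi F(z+tu,0)=\sum_j|z_j+tu_j|^2a_j-c=|t|^2Q,
  \qquad Q:=\sum_j|u_j|^2a_j,
\]
and $Q\ne0$ by \eqref{eq:nonzero}. Let $B$ be the Hessian of $F(z,\cdot)$ at
$0$, a positive definite matrix. Taylor's formula in $\xi$ yields
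\begin{align}
  F(z+tu,\xi)&=|z+tu|^2+|t|^2\langle Q,\xi\rangle+\tfrac12\langle B\xi,\xi\rangle
     +O(|t||\xi|^2+|\xi|^3),\label{eq:F}\\
  \nabla_\xi F(z+tu,\xi)&=|t|^2Q+B\xi+O(|t||\xi|+|\xi|^2).\label{eq:gradF}
\end{align}
Take $\xi=\xi(z+tu)$, which is $O(|t|)$ by smoothness. The left side of
\eqref{eq:gradF} vanishes. This shows first that $\xi=O(|t|^2)$, and then that
$\xi=-|t|^2B^{-1}Q+O(|t|^3)$. Substituting in \eqref{eq:F} gives
\eqref{eq:expansion} with $\kappa=\langle B^{-1}Q,Q\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $y\in Y$ and $0\ne v\in T^{1,0}_yY$. By \eqref{eq:equivariance}, some
$z\in q^{-1}(y)$ has $\xi(z)=0$. Lift $v$ to the vector $u\in\C^d$ which is
orthogonal, for the standard Hermitian product, to
\[
  \ker dq_z=\bigl\{(\langle a_j,\eta\rangle z_j)_{j=1}^d:\eta\in\C^r\bigr\}.
\]
Orthogonality says that $\sum_ju_j\bar z_j\,a_j=0$, so
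Lemma~\ref{lem:expansion} applies. The holomorphic disc $\gamma(t)=q(z+tu)$,
defined for small $t$, has $\gamma'(0)=v$. Write
$\gamma^*\w=\rho(t)\,\im\,dt\wedge d\bar t$. As \eqref{eq:expansion} is the
Taylor expansion of a smooth function, we may differentiate it, and
\eqref{eq:omega} gives
\[
  \rho(t)=\partial_t\partial_{\bar t}\,\Phi(z+tu)=|u|^2-2\kappa|t|^2+O(|t|^3).
\]
In particular $\rho(0)>0$. Since $y$ and $v$ were arbitrary, $\w$ is a Hodge
metric.

Now take holomorphic normal coordinates at $y$. At that point
$g_{\alpha\bar\beta}=\delta_{\alpha\beta}$, $dg_{\alpha\bar\beta}=0$ and
$R_{\alpha\bar\beta\mu\bar\nu}=-\partial_\mu\partial_{\bar\nu}g_{\alpha\bar\beta}$.
Applying $\partial_t\partial_{\bar t}$ at $t=0$ to
$\rho=\sum g_{\alpha\bar\beta}(\gamma)\,\gamma_\alpha'\,\overline{\gamma_\beta'}$,
we get
\[
  -2\kappa=-R(v,\bar v,v,\bar v)+|\gamma''(0)|^2 .
\]
Hence $R(v,\bar v,v,\bar v)\ge2\kappa>0$.
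\end{proof}

\section{Induction on the number of blow-ups}\label{sec:blowups}

Blowing up a point of a curve changes nothing, so we fix $n\ge2$ from now on.

\subsection{The family of one-point blow-ups}

\begin{definition}
An \emph{admissible family} is a surjective holomorphic submersion
$f:\calX\to S$ of projective manifolds, with connected $n$-dimensional fibres
$X_s$, such that every holomorphic line bundle on a fibre is the restriction
of one on $\calX$.
\end{definition}

For example, the map from a projective $n$-fold to a point is admissible.

\begin{lemma}\label{lem:family}
If $f:\calX\to S$ is admissible, there is an admissible family
$f':\calX'\to\calX$ whose fibre over each $x\in\calX$ is $\Bl_xX_{f(x)}$.
\end{lemma}

\begin{proof}
Let $\calX'$ be the blow-up of the projective manifold $\calX\times_S\calX$
along the diagonal, with exceptional divisor $\calE$. Let
$f',f'':\calX'\to\calX$ be induced by the two projections. Local coordinates
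$(s,w)$ on $\calX$ with $f(s,w)=s$ give coordinates $(s,w_1,w_2-w_1)$ on
$\calX\times_S\calX$ near a point of the diagonal. In them, $\calX'$ is the
product of an open subset of $\calX$ with the blow-up of a ball at its centre,
and $f'$ is the projection to the first factor. Hence $f'$ is a submersion with
the stated fibres, and $\calE$ restricts to the exceptional divisor $E$ of each
fibre.

Let $s=f(x)$ and let $\sigma:\Bl_xX_s\to X_s$ be the blow-down. A divisor on
$\Bl_xX_s$ differs from the pull-back of its push-forward by a multiple of $E$.
So every line bundle on $\Bl_xX_s$ has the form $\sigma^*L\otimes\mO(mE)$ with
$m\in\Z$. If $\calL$ extends $L$ to $\calX$, then
$(f'')^*\calL\otimes\mO(m\calE)$ is the required extension to $\calX'$.
\end{proof}

\subsection{Openness for all blow-ups at once}

\begin{definition}
A projective $n$-fold $X$ is \emph{$k$-good} if every manifold obtained from it
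by exactly $k$ successive point blow-ups carries a Hodge metric with $\HSC>0$.
\end{definition}

Thus $X$ is $0$-good when it carries such a metric itself, and
\begin{equation}\label{eq:recursion}
  X\text{ is $(k+1)$-good}
  \iff
  \Bl_xX\text{ is $k$-good for every }x\in X .
\end{equation}

\begin{proposition}\label{prop:closed}
For every $k\ge0$ and every admissible family $f:\calX\to S$, the set
\[
  \Sigma_k(f)=\{s\in S: X_s\text{ is not $k$-good}\}
\]
is closed.
\end{proposition}

\begin{proof}
Let $k=0$ and $s_0\notin\Sigma_0(f)$. Choose a Hermitian line bundle on
$X_{s_0}$ whose curvature form is a K\"ahler form with $\HSC>0$. Extend the
bundle to $\calX$ by admissibility, and its Hermitian metric by a partition of
unity. Let $\w_s$ be the curvature form of the restriction to $X_s$. In local
coordinates $(s,w)$, the coefficients of $\w_s$ and their derivatives are
continuous in $(s,w)$. Since the space of tangent directions at a point is
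compact, the set
\[
  W=\{x\in\calX:\ \w_{f(x)}\text{ is positive definite and has }\HSC>0
  \text{ at }x\}
\]
is open. It contains $X_{s_0}$. So the compact set $f(\calX\setminus W)$, which
contains $\Sigma_0(f)$, misses $s_0$. This proves that $\Sigma_0(f)$ is closed.

Suppose that the assertion holds for $k$ and all admissible families. By
\eqref{eq:recursion} and Lemma~\ref{lem:family},
\[
  \Sigma_{k+1}(f)=f\bigl(\Sigma_k(f')\bigr).
\]
This is the image of a compact set, hence closed.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $k$ that all projective toric $n$-folds are $k$-good.
The case $k=0$ is Theorem~\ref{thm:toric}. Assume the claim for $k$, and let
$Y$ be a projective toric $n$-fold. By \eqref{eq:recursion}, we must show that
\[
  Z=\{y\in Y:\ \Bl_yY\text{ is not $k$-good}\}
\]
is empty. This set has three properties.
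\begin{itemize}
\item It is closed by Proposition~\ref{prop:closed}, since $Z=\Sigma_k(f')$ for
$f:Y\to\{\mathrm{pt}\}$.
\item It is $T$-invariant, since $\Bl_yY\simeq\Bl_{\tau y}Y$ for $\tau\in T$.
\item It contains no fixed point $p$, since $\Bl_pY$ is toric and hence
$k$-good by the induction hypothesis.
\end{itemize}
Suppose that $y\in Z$, and choose a chart $\C^n$ containing $y$ as in
Statement~\ref{st:toric}(a). By invariance, $\varepsilon y\in Z$ for all
$\varepsilon\in\C^*$. Since $Z$ is closed, it contains the origin of the chart,
which is a fixed point. This contradiction completes the proof.
\end{proof}

\end{document}
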